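\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sLap}{(-\Delta)^s}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pyramidal fronts from an envelope of planar fronts]{A short construction of pyramidal fronts for bistable fractional Allen--Cahn equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chan and Wei that the bistable equation $\sLap u-cu_z-f(u)=0$, $1/2<s<1$, has a solution of pyramidal shape in $\R^3$. The proof yields the same upper and lower bounds and works in every dimension $n\ge2$.

Our super-solution is the lower envelope of a family of planar fronts, each raised by a constant and a truncated paraboloid. The fractional Laplacian is applied to these terms separately and never to a curved front, so no expansion in Fermi coordinates is needed.
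\end{abstract}

\maketitle

\section{Introduction}

\subsection{Traveling waves with local diffusion}
Write the points of $\R^n$, $n=d+1\ge2$, as $X=(x,z)\in\R^d\times\R$. A wave of $w_t-\Delta w=f(w)$ that moves in the $z$ direction with speed $c$ has a profile satisfying
\[
-\Delta u-cu_z-f(u)=0\qquad\text{in }\R^n .
\]
Throughout the paper $f\in C^2(\R)$ is bistable: for some $t_0\in(-1,1)$,
\[
f(\pm1)=f(t_0)=0,\quad f<0\text{ on }(-1,t_0),\quad f>0\text{ on }(t_0,1),\quad f'(\pm1)<0 .
\]

Planar fronts were studied by Fife and McLeod \cite{FM}. When $c$ exceeds the planar speed, there are also V-shaped fronts (Ninomiya and Taniguchi \cite{NT}), conical fronts (Hamel, Monneau and Roquejoffre \cite{HMR}) and pyramidal fronts (Taniguchi \cite{T} for $n=3$, Kurokawa and Taniguchi \cite{KT} for $n\ge4$). More recently, Guo and Wang \cite{GW} constructed polytope-shaped fronts whose shape changes in time. In \cite{NT,T,KT,GW} the super-solution is obtained by bending the planar profile along a smooth, slowly varying surface.

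\subsection{Fractional Laplacian}
Let $1/2<s<1$. For $w\in C^2(\R^n)$ of at most linear growth,
\[
\sLap w(X)=C_{n,s}\int_{\R^n}\frac{2w(X)-w(X+\xi)-w(X-\xi)}{2|\xi|^{n+2s}}\,d\xi ,
\]
where $C_{n,s}>0$ is chosen so that the symbol is $|\xi|^{2s}$. For $n=1$ the operator is denoted by $(-\partial^2)^s$. We use the following elementary facts. The value of $\sLap w$ at a global maximum of $w$ is nonnegative. The function $\sLap w$ is bounded if $\nabla w$ and $D^2w$ are bounded. Finally, for $R>0$, $b\in\R$ and a unit vector $e$,
\begin{equation}\label{rules}
\begin{aligned}
\sLap[w(\cdot/R)]&=R^{-2s}(\sLap w)(\cdot/R),\\
\sLap[\phi(e\cdot X+b)]&=((-\partial^2)^s\phi)(e\cdot X+b).
\end{aligned}
\end{equation}

\subsection{The one-dimensional profile}
The only result on the nonlinear equation that we quote is the following.

\begin{thm}[Gui and Zhao \cite{GZ}]\label{profile}
There are a unique $k\in\R$ and a unique $\Phi\in C^2(\R)$ such that
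\[
(-\partial^2)^s\Phi-k\Phi'-f(\Phi)=0,\qquad \Phi'<0,\qquad \Phi(\pm\infty)=\mp1,\qquad\Phi(0)=0 .
\]
Moreover,
\begin{equation}\label{decay}
|\Phi'(\mu)|\le C(1+|\mu|)^{-1-2s}\qquad\text{for all }\mu\in\R .
\end{equation}
\end{thm}

As in \cite{CW}, we work with $k>0$. This is the case $\int_{-1}^1f>0$.

\subsection{Traveling waves with nonlocal diffusion}
Fix $c>k$, put $L=\sLap-c\,\partial_z$, and consider
\begin{equation}\label{eq}
\cL[u]:=Lu-f(u)=0\qquad\text{in }\R^n .
\end{equation}
Let $a_1,\dots,a_N\in\R^d$, $N\ge2$, be distinct vectors of length $m_*=\sqrt{c^2-k^2}/k$. Set
\[
h_j(x)=a_j\cdot x,\qquad h=\max_jh_j,\qquad \Omega_j=\{h=h_j\},\qquad E=\bigcup_j\partial\Omega_j .
\]
The graph of $h$ is the pyramid, and $\Gamma=\{(x,h(x)):x\in E\}$ is the set of its edges. We write $\Gamma_R=\{X:\dist(X,\Gamma)>R\}$.

Let $\rho\in C^\infty(\R^d)$ be positive and radial, with $\int\rho=1$, and equal to a constant multiple of $|x|^{-d-2s}$ for large $|x|$. Define
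\[
\varphi=\rho*h,\qquad S=\frac{c}{\sqrt{1+|\nabla\varphi|^2}}-k ,
\]
and, for parameters $\eps,\alpha>0$,
\begin{align*}
v(x,z)&=\Phi\Big(\frac kc\,(z-h(x))\Big),\\
V(x,z)&=\Phi\bigg(\frac{z-\alpha^{-1}\varphi(\alpha x)}{\sqrt{1+|\nabla\varphi(\alpha x)|^2}}\bigg)+\eps S(\alpha x).
\end{align*}

\begin{thm}\label{main}
Let $1/2<s<1$ and $c>k>0$. There are a bounded solution $u\in C^2(\R^n)$ of \eqref{eq} and a constant $C_0$ such that
\[
v<u<V\quad\text{in }\R^n\qquad\text{whenever}\quad 0<C_0\alpha^s\le\eps\le1 .
\]
Moreover,
\begin{equation}\label{asymp}
\lim_{R\to\infty}\ \sup_{\Gamma_R}|u-v|=0 .
\end{equation}
\end{thm}

For $n=3$ this is the main theorem of Chan and Wei \cite[Theorem 1.2]{CW}. Their pyramids and mollifiers are among those above, the functions $v$ and $V$ are theirs, and they too require $\alpha^s$ to be a small multiple of $\eps$. Ma and Wang \cite{MW} later obtained cylindrically symmetric fronts as limits of pyramidal ones.

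The proof in \cite{CW}, which is the only one we know of, shows that $V$ is a super-solution. It rests on an expansion of $\sLap$ in Fermi coordinates, a technique developed further in \cite{CLW,CFI}. It also needs estimates for three derivatives of $\varphi$, an estimate for $\sLap S$, a decay theorem for $\Phi''$, and Schauder theory. We use none of these. Instead of computing $\cL[V]$, we place a different super-solution between $v$ and $V$.

Several ingredients are borrowed. The form of $v$, $S$ and $V$ and the two-case comparison in Step 3 of Proposition \ref{barrier} go back to \cite{NT,T}. The algebraic tail of $\rho$ comes from \cite{CW}, and our radius $R_y$ below is comparable to the radius at which the singular integral is split there. Taking an infimum with a quadratic penalty is a standard device in the theory of viscosity solutions \cite{LL,CIL}. What is new is its application to the family of tangent planar fronts, where it replaces the expansion.

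Constants $C$ may depend on $n,s,f,c,\rho$ and the $a_j$, but never on $\eps$, $\alpha$ or the points under consideration.

\section{Motivation}

The function $V$ agrees, on the vertical line over each $y\in\R^d$, with a planar front $U_y$: the front along the tangent plane of the mollified pyramid over $y$, raised by the constant $\eps S(\alpha y)$. By \eqref{rules}, $LU_y$ is known exactly, and $U_y$ is a super-solution with a margin of order $\eps S(\alpha y)$.

An infimum of super-solutions is a super-solution, but $\inf_yU_y$ does not stay above $v$. We therefore add to $U_y$ the penalty $|x-y|^2/R_y^2$, truncated at a fixed height. The penalty does not depend on $z$, so it changes $LU_y$ by only $O(R_y^{-2s})$. Two things are required of $R_y$:
\begin{itemize}
\item $R_y^{-2}$ must dominate the curvature of the mollified pyramid. Then the infimum at $(x,z)$ is attained with $|x-y|\le1$, where the penalty is at most $R_y^{-2}$.
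\item $R_y^{-2s}$ must be small compared with the margin.
\end{itemize}
Put $\ell=1+\dist(\alpha y,E)$. The curvature is $O(\alpha\ell^{-1-2s})$ and the margin is at least of order $\eps\ell^{-2s}$. Since $1+2s>2$, both requirements are met by a small multiple of $\alpha^{-1/2}\ell$, provided $\alpha^s\ll\eps$.

\section{Planar fronts and the sub-solution}

For $p\in\R^d$ let
\begin{equation}\label{sigma}
\sigma(p)=\frac{c}{\sqrt{1+|p|^2}}-k=\frac{k^2(m_*^2-|p|^2)}{\sqrt{1+|p|^2}\,\big(c+k\sqrt{1+|p|^2}\big)} .
\end{equation}
This function is Lipschitz, $\sigma(a_j)=0$, and $S=\sigma(\nabla\varphi)$. If $T$ is an affine function on $\R^d$ with gradient $p$, then \eqref{rules} and Theorem \ref{profile} give
\begin{equation}\label{planar}
L[\Phi(\mu)]=f(\Phi(\mu))+\sigma(p)|\Phi'(\mu)|\qquad\text{for}\quad\mu=\frac{z-T(x)}{\sqrt{1+|p|^2}} .
\end{equation}
In particular each $v_j=\Phi\big(\frac kc(z-h_j(x))\big)$ solves \eqref{eq}, and $v=\max_jv_j$ is a sub-solution.

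Bistability enters through an inequality that goes back to \cite{FM}.

\begin{lem}\label{stable}
There are $\delta\in(0,1/2)$ and $\kappa,A>0$ such that
\[
f(\Phi(\mu)+\theta)-f(\Phi(\mu))\le\theta\,\big(A|\Phi'(\mu)|-\kappa\big)\qquad\text{for }\mu\in\R,\ 0\le\theta\le\delta .
\]
\end{lem}

\begin{proof}
Choose $\delta$ and $\kappa$ so that $f'\le-\kappa$ within distance $2\delta$ of $\pm1$. This settles the case $|\Phi(\mu)|\ge1-\delta$. The remaining $\mu$ lie in a compact interval, on which $|\Phi'|$ has a positive minimum, so it suffices to take $A$ large.
\end{proof}

\section{The mollified pyramid}

Let $\lambda(x)=\dist(x,E)$.

\begin{lem}\label{pyramid}
For every $j$ we have
\begin{align}
&|D^i(\varphi-h_j)|\le C(1+\lambda)^{1-2s-i}&&\text{in }\Omega_j,\quad i=0,1,2,\label{P1}\\
&S\le C|\nabla(\varphi-h_j)|,\qquad|\nabla(\varphi-h_j)|\le C(\varphi-h_j)&&\text{in }\R^d,\label{P2}\\
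&C^{-1}(1+\lambda)^{-2s}\le S<c&&\text{in }\R^d.\label{P3}
\end{align}
\end{lem}

\begin{proof}
The mollifier is comparable to $(1+|\xi|)^{-d-2s}$, and $|D^i\rho|\le C(1+|\xi|)^{-i}\rho$ for $i\le2$. It is even and has a finite first moment, so $\rho*h_j=h_j$. Hence
\[
\varphi-h_j=\rho*(h-h_j),\qquad\text{where } h-h_j\ge0 .
\]
If $x\in\Omega_j$, the Lipschitz function $h-h_j$ vanishes on the closed ball of radius $\lambda(x)$ about $x$. Therefore
\[
|D^i(\varphi-h_j)(x)|\le C\int_{|\xi|\ge\lambda(x)}|\xi|\,(1+|\xi|)^{-d-2s-i}\,d\xi ,
\]
which gives \eqref{P1}. The first inequality in \eqref{P2} holds because $S=\sigma(\nabla\varphi)-\sigma(a_j)$, and the second because $|\nabla\rho|\le C\rho$.

For \eqref{P3}, let $q_j=\rho*\mathbf 1_{\Omega_j}$. Then $\sum q_j=1$ and $\nabla\varphi=\sum q_ja_j$. As all the $a_j$ have length $m_*$,
\begin{equation}\label{variance}
m_*^2-|\nabla\varphi|^2=\sum_lq_l\,|a_l-\nabla\varphi|^2\ge\tfrac12|a_i-a_j|^2\min\{q_i,q_j\}\qquad(i\ne j).
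\end{equation}
(A similar identity is used in \cite{GW}.) Given $x$, let $\bar x$ be a nearest point of $E$. It lies in $\Omega_i\cap\Omega_j$ for some $i\neq j$. The set $\Omega_j$ is a convex cone with $a_j$ in its interior. Thus $\bar x+\Omega_j\subset\Omega_j$, and by scaling
\[
q_j(x)\ge\int_{\Omega_j}\rho(x-\bar x-\xi)\,d\xi\ge\frac1C\int_{\Omega_j}\frac{d\xi}{(1+\lambda(x)+|\xi|)^{d+2s}}\ge\frac{(1+\lambda(x))^{-2s}}{C}.
\]
The same holds for $q_i(x)$. Now \eqref{P3} follows from \eqref{sigma} and \eqref{variance}.
\end{proof}

\section{The super-solution}

Let $0<\eps,\alpha\le1$, and set
\[
\psi(y)=\alpha^{-1}\varphi(\alpha y),\qquad S_\alpha(y)=S(\alpha y)=\sigma(\nabla\psi(y)),\qquad\ell(y)=1+\lambda(\alpha y).
\]
For $y\in\R^d$, define the tangent plane and the raised planar front by
\begin{gather*}
T_y(x)=\psi(y)+\nabla\psi(y)\cdot(x-y),\\
\mu_y(X)=\frac{k+S_\alpha(y)}{c}\,\big(z-T_y(x)\big),\qquad U_y(X)=\Phi(\mu_y(X))+\eps S_\alpha(y).
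\end{gather*}
Since $(k+S_\alpha)/c=(1+|\nabla\psi|^2)^{-1/2}$, formula \eqref{planar} applies to $\Phi(\mu_y)$, and $V(x,z)=U_x(x,z)$.

Fix a smooth function $\eta$ on $\R^d$, constant outside a ball, with $\eta(\xi)=|\xi|^2$ for $|\xi|\le2$ and $\eta(\xi)\ge4$ for $|\xi|\ge2$. With a constant $\beta\in(0,1/4]$ to be chosen, let
\[
W_y(X)=U_y(X)+\eta\Big(\frac{x-y}{R_y}\Big),\qquad R_y=\beta\alpha^{-1/2}\ell(y).
\]
Finally, put $\eps_0=\min\{\frac12,\frac{\delta}{2c},\frac1{2A}\}$. For $\eps\le\eps_0$ we have $V<2$.

\begin{prop}\label{barrier}
There are $\beta\in(0,1/4]$ and $C_1\geq1$ such that, if $0<C_1\alpha^s\le\eps\le\eps_0$, the following hold for all $X=(x,z)\in\R^n$ and $y\in\R^d$.
\begin{enumerate}
\item[(i)] If $|x-y|\ge1$, then $W_y(X)\ge V(X)$.
\item[(ii)] If $|x-y|\le1$, then $\cL[W_y](X)\ge0$.
\item[(iii)] If $|x-y|\le1$, then $W_y(X)\ge v(X)$.
\end{enumerate}
\end{prop}

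\begin{proof}
\emph{Step 1: proof of} (i). In this step $C$ does not depend on $\beta$. If $|x-y|\ge2R_y$, then $W_y(X)>3>V(X)$. So let $1\le|x-y|\le2R_y$, and let $\xi$ lie on the segment from $x$ to $y$. Then $\ell(\xi)\ge\ell(y)-2\alpha R_y\ge\ell(y)/2$. By \eqref{P1} and $1+2s>2$,
\[
|D^2\psi(\xi)|\le C\alpha\,\ell(y)^{-2}=C\beta^2R_y^{-2}.
\]
Keep $X$ fixed and differentiate with respect to the parameter $\xi$:
\[
\nabla_\xi\mu_\xi=\frac{\mu_\xi}{k+S_\alpha(\xi)}\nabla S_\alpha(\xi)-\frac{k+S_\alpha(\xi)}{c}\,D^2\psi(\xi)(x-\xi).
\]
Here $|\nabla S_\alpha|\le C|D^2\psi|$, and both $\Phi'(\mu)$ and $\mu\Phi'(\mu)$ are bounded by \eqref{decay}. Consequently
\[
|\nabla_\xi U_\xi(X)|\le C|D^2\psi(\xi)|\,(1+|x-\xi|)\le C\beta^2R_y^{-2}|x-y| .
\]
Integration along the segment gives
\[
|U_y(X)-V(X)|\le C\beta^2\,\frac{|x-y|^2}{R_y^2}=C\beta^2\,\eta\Big(\frac{x-y}{R_y}\Big).
\]
We fix $\beta$ so that $C\beta^2\le1$, and (i) follows.

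In the remaining steps $|x-y|\le1$, and we write $\gamma=S_\alpha(y)$ and $\mu=\mu_y(X)$. We take $C_1$ large, which makes both $\alpha$ and $\alpha^s/\eps$ small.

\emph{Step 2: proof of} (ii). For small $\alpha$ we have $R_y\ge1$, so \eqref{P3} gives
\[
R_y^{-2}\le R_y^{-2s}\le C\alpha^s\gamma\le\eps\gamma .
\]
Hence $W_y(X)=\Phi(\mu)+\theta$ with $\eps\gamma\le\theta\le2\eps\gamma$. By the choice of $\eps_0$, we have $\theta\le\delta$ and $A\theta\le\gamma$. The penalty does not depend on $z$, so by \eqref{rules} its contribution to $LW_y$ is at most $CR_y^{-2s}$ in absolute value. Using \eqref{planar} and Lemma \ref{stable}, we obtain
\begin{align*}
\cL[W_y](X)&\ge\gamma|\Phi'(\mu)|+f(\Phi(\mu))-f(\Phi(\mu)+\theta)-CR_y^{-2s}\\
&\ge(\gamma-A\theta)|\Phi'(\mu)|+\kappa\theta-C\alpha^s\gamma\ \ge\ (\kappa\eps-C\alpha^s)\gamma\ \ge\ 0 .
\end{align*}

\emph{Step 3: proof of} (iii). Fix $j$. By \eqref{P2}, for small $\alpha$,
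\begin{align*}
T_y(x)-h_j(x)&\ge(\psi-h_j)(y)-|\nabla(\psi-h_j)(y)|\\
&\ge\Big(\frac1{C\alpha}-1\Big)|\nabla(\psi-h_j)(y)|\ \ge\ \frac{\gamma}{C\alpha}.
\end{align*}
Put $t=\frac kc(z-h_j(x))$, so that $v_j(X)=\Phi(t)$. For some constant $\omega>0$,
\[
\mu=\Big(1+\frac\gamma k\Big)t-\frac{k+\gamma}{c}\big(T_y(x)-h_j(x)\big)\le t+\frac\gamma k\Big(t-\frac\omega\alpha\Big).
\]
If $t\le\omega/\alpha$, then $\mu\le t$ and $\Phi(\mu)\ge\Phi(t)$. If $t>\omega/\alpha$, then \eqref{decay} gives
\[
\Phi(\mu)\ge\Phi\Big(t+\frac{\gamma t}{k}\Big)\ge\Phi(t)-C\gamma t^{-2s}\ge\Phi(t)-C\alpha^{2s}\gamma\ge\Phi(t)-\eps\gamma .
\]
In both cases $W_y(X)\ge\Phi(\mu)+\eps\gamma\ge v_j(X)$.
\end{proof}

The super-solution is the envelope $W=\inf_{y\in\R^d}W_y$. Since $W_x(X)=V(X)$, part (i) shows that
\begin{equation}\label{W}
W(X)=\min_{|y-x|\le1}W_y(X).
\end{equation}
Thus $W$ is continuous, and $v\le W\le V$ by (iii).

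\section{Proof of the main result}

We use monotone iteration \cite{Sat}, together with the two standard linear lemmas proved in the appendix.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Fix $K>\max_{[-1,2]}|f'|$, so that $g(t)=f(t)+Kt$ is strictly increasing on $[-1,2]$. Let $G>0$ be the kernel of $(L+K)^{-1}$ from Lemma \ref{green}, and define
\[
u_0=v,\qquad u_{m+1}=G*g(u_m).
\]
By induction, each $u_m$ is bounded and Lipschitz, and $u_{m+1}$ is a $C^2$ solution of $(L+K)u_{m+1}=g(u_m)$.

Since $v_j$ and $1$ solve \eqref{eq}, we have $v_j=G*g(v_j)$ and $1=G*g(1)$. As $v\ge v_j$ and $v\not\equiv v_j$, it follows that $u_1>v_j$ for every $j$. Induction then gives
\[
v<u_1\le u_2\le\dots\le1 .
\]
The limit $u$ satisfies $u=G*g(u)$. It is Lipschitz because $\nabla G\in L^1$, so by Lemma \ref{green} it is a $C^2$ solution of \eqref{eq}. Note that $u>v$ and that $u$ does not depend on $\eps$ or $\alpha$.

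\emph{The upper bound.} Let $\eps$ and $\alpha$ be as in Proposition \ref{barrier}. We know that $u_0\le W$. Suppose that $u_m\le W$. Given $X$, choose a minimizer $y$ in \eqref{W}. Then $W_y\ge W$ in $\R^n$, with equality at $X$, and Proposition \ref{barrier}(ii) gives
\[
(L+K)W_y(X)\ge g(W(X))\ge g(u_m(X))=(L+K)u_{m+1}(X).
\]
Lemma \ref{comparison} yields $u_{m+1}\le W$. Hence $u\le W\le V$.

Now put $C_0=C_1/\eps_0$ and let $0<C_0\alpha^s\le\eps\le1$. The bound just proved applies with $\eps_0\eps$ in place of $\eps$. Since $\eps_0<1$ and $S>0$, we get $u<V$.

\emph{The limit \eqref{asymp}.} Fix $\eps\in(0,1]$ and an admissible $\alpha$. With $t=z-h(x)$,
\[
0<u-v\le\Phi\Big(\frac{k+S_\alpha}{c}\big(t-(\psi-h)\big)\Big)-\Phi\Big(\frac kc\,t\Big)+\eps c .
\]
Take a sequence of points with $\dist(X,\Gamma)\to\infty$. Since $\dist(X,\Gamma)\le|t|+\frac ck\lambda(x)$, along a subsequence one of two things happens.
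\begin{itemize}
\item $t\to+\infty$ or $t\to-\infty$. As $\psi-h$ is bounded by \eqref{P1}, the two arguments of $\Phi$ tend to the same infinity.
\item $t$ is bounded and $\lambda(x)\to\infty$. Then $\lambda(\alpha x)=\alpha\lambda(x)\to\infty$, so $\psi-h$ and $S_\alpha$ tend to $0$ by \eqref{P1} and \eqref{P2}. The two arguments of $\Phi$ differ by $o(1)$.
\end{itemize}
In both cases the difference of the two values of $\Phi$ tends to $0$. Therefore $\limsup_{R\to\infty}\sup_{\Gamma_R}|u-v|\le\eps c$. Since $\eps$ is arbitrary, \eqref{asymp} follows.
\end{proof}

\appendix

\section{The linear operator}

Here $K>0$ is a constant.

\begin{lem}[Comparison]\label{comparison}
Let $w\in C^2\cap L^\infty(\R^n)$, and let $W$ be bounded and continuous. Suppose that for every $X$ there is $\widetilde W\in C^2\cap L^\infty(\R^n)$ such that
\[
\widetilde W\ge W\text{ in }\R^n,\qquad\widetilde W(X)=W(X),\qquad(L+K)(\widetilde W-w)(X)\ge0 .
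\]
Then $w\le W$.
\end{lem}

\begin{proof}
Let $\zeta(X)=\sqrt{1+|X|^2}$, so that $L\zeta$ is bounded. For $\tau>0$, the function $w-W-\tau\zeta$ attains its maximum at some $X$. With the corresponding $\widetilde W$, the function $w-\widetilde W-\tau\zeta$ also has a global maximum at $X$. Hence $L(w-\widetilde W-\tau\zeta)(X)\ge0$, and
\[
K(w-W)(X)\le-L(w-\widetilde W)(X)\le\tau\|L\zeta\|_\infty .
\]
Thus $w-W-\tau\zeta\le\tau\|L\zeta\|_\infty/K$ everywhere. Let $\tau\to0$.
\end{proof}

\begin{lem}[Solvability]\label{green}
There is a positive function $G\in W^{1,1}(\R^n)$ such that, for every bounded Lipschitz function $\phi$, the convolution $G*\phi$ is the unique bounded $C^2$ solution of $(L+K)w=\phi$.
\end{lem}

\begin{proof}
Let $H_t(X)=t^{-n/(2s)}H_1(t^{-1/(2s)}X)$ be the smooth function with Fourier transform $e^{-t|\xi|^{2s}}$. By subordination it is an average of centered Gaussians \cite[\S30]{Sato}, so it is positive, radially decreasing and of mass one. Integration by parts in the radial variable gives $\int|\nabla H_1|=(n-1)\int H_1/|X|<\infty$. Therefore $\|\nabla H_t\|_{L^1}=Ct^{-1/(2s)}$, which is integrable at $t=0$ because $s>1/2$. It follows that
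\[
G(x,z)=\int_0^\infty e^{-Kt}H_t(x,z+ct)\,dt
\]
is positive and belongs to $W^{1,1}$. Its Fourier transform is $(K+|\xi|^{2s}-ic\xi_n)^{-1}$, the reciprocal of the symbol of $L+K$.

So $w=G*\phi$ solves $(L+K)w=\phi$ in the sense of distributions when $\phi\in C_c^\infty$. This extends to bounded Lipschitz $\phi$ by dominated convergence, because $\sLap$ maps test functions into $L^1$. The second derivatives $\partial_i\partial_jw=\partial_iG*\partial_j\phi$ are bounded and continuous, so the equation holds pointwise. Uniqueness follows from Lemma \ref{comparison} with $\widetilde W=W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFI} H. Chan, M. Freguglia and M. Inversi, \emph{$\Gamma$-limsup estimate for a nonlocal approximation of the Willmore functional}, arXiv:2407.06102.

\bibitem{CLW} H. Chan, Y. Liu and J. Wei, \emph{Existence and instability of deformed catenoidal solutions for fractional Allen--Cahn equation}, arXiv:1711.03215.

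\bibitem{CW} H. Chan and J. Wei, \emph{Traveling wave solutions for bistable fractional Allen--Cahn equations with a pyramidal front}, J. Differential Equations \textbf{262} (2017), 4567--4609. Numbering refers to arXiv:1604.01448.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{FM} P. C. Fife and J. B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Rational Mech. Anal. \textbf{65} (1977), 335--361.

\bibitem{GZ} C. Gui and M. Zhao, \emph{Traveling wave solutions of Allen--Cahn equation with a fractional Laplacian}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015), 785--812.

\bibitem{GW} H. Guo and K. Wang, \emph{Some new bistable transition fronts with changing shape}, arXiv:2404.09237.

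\bibitem{HMR} F. Hamel, R. Monneau and J.-M. Roquejoffre, \emph{Existence and qualitative properties of multidimensional conical bistable fronts}, Discrete Contin. Dyn. Syst. \textbf{13} (2005), 1069--1096.

\bibitem{KT} Y. Kurokawa and M. Taniguchi, \emph{Multi-dimensional pyramidal travelling fronts in the Allen--Cahn equations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{141} (2011), 1031--1054.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. \textbf{55} (1986), 257--266.

\bibitem{MW} L. Ma and Z.-C. Wang, \emph{On the existence of cylindrically symmetric traveling fronts of fractional Allen--Cahn equation in $\R^3$}, Differential Integral Equations \textbf{34} (2021), 467--490.

\bibitem{NT} H. Ninomiya and M. Taniguchi, \emph{Existence and global stability of traveling curved fronts in the Allen--Cahn equations}, J. Differential Equations \textbf{213} (2005), 204--233.

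\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{Sat} D. H. Sattinger, \emph{Monotone methods in nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{21} (1972), 979--1000.

\bibitem{T} M. Taniguchi, \emph{Traveling fronts of pyramidal shapes in the Allen--Cahn equations}, SIAM J. Math. Anal. \textbf{39} (2007), 319--344.

\end{thebibliography}

\end{document}
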